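\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inv}{inv}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Lipschitz Functions on Sparse Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Korsky showed that the growth constant of integer-valued Lipschitz functions on $G=G(n,d/n)$ satisfies
\[
  \log c(G)=\frac{\pi^2}{6d}+o(d^{-1})
\]
with high probability, when $n\to\infty$ and then $d\to\infty$.  We give a short, self-contained proof in which both bounds come from one identity for inversions of binary words.  The argument also improves the error term to $O(d^{-2}\log^2 d)$.
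\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]$ with $k<n$ connected components, and choose a root in each component.  Call $x\in\RR^n$ \emph{Lipschitz} if $|x_i-x_j|\le1$ for every edge $ij$, and let $P_G$ be the $(n-k)$-dimensional polytope of Lipschitz vectors that vanish at the roots.  The lattice points of $hP_G$ are the rooted integer-valued $h$-Lipschitz functions on $G$.  As $h\to\infty$ their number is asymptotic to $(c(G)h)^{n-k}$, where
\begin{equation}\label{eq:def-c}
  c(G)^{n-k}=\Vol(P_G).
\end{equation}
The growth constant $c(G)$ is due to Korsky, Saffat and Aiylam \cite{KSA}, who placed $\log c(G(n,d/n))$ between constant multiples of $1/d$ and $\log^2d/d$.  Korsky \cite[Theorem~1.1]{Korsky} then found the asymptotic value $\pi^2/(6d)$.  We reprove his theorem, with an explicit error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for each fixed $d\ge30$, with high probability
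\[
  \frac{\pi^2}{6d}-\frac{C\log^2d}{d^2}
  \le\log c(G(n,d/n))\le
  \frac{\pi^2}{6d}+\frac{C}{d^2}.
\]
In particular, given $\eps>0$, all sufficiently large $d$ satisfy
\[
  \lim_{n\to\infty}\PP\left(\left|\log c(G(n,d/n))-\frac{\pi^2}{6d}\right|\le\frac{\eps}{d}\right)=1.
\]
\end{theorem}

\smallskip
\noindent
The proof rests on the fact that the expected volume of Lipschitz vectors with values in a window $[0,1+\delta]$, where $\delta\le1$, can be computed exactly.  Sorting the fractional parts of the coordinates turns the integer parts into a binary word, and the pairs that cannot be edges into its inversions.  For the lower bound we take $\delta$ small, and a single application of Markov's inequality shows that the volume is rarely far below its mean.

\bigskip
\noindent
For the upper bound we take $\delta=1$.  We wrap the values around a circle of length four and center a window of length two at the median of a crowded arc.  Any vertex outside the window is then too far from at least $n/8$ vertices inside it, so its weight in the first moment is only $2e^{-d/8}$.  This holds for every configuration, flat or not, and takes no account of whether the graph is connected.  We can therefore dispense with the flatness lemma, the correlation inequality, the two-tail summation, the forest count and the giant component used in \cite{Korsky}.  The logistic profile and its entropy are likewise not needed for the lower bound.

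\bigskip
\noindent
Several ingredients come from earlier work.  A window slightly longer than one appears in \cite{KSA}, and comparing its volume with the mean by vertex exposure is the strategy of \cite[Lemma~3.2]{Korsky}.  The anchored first moment, the use of inversions and the product $(q;q)_\infty$ all occur in \cite[Section~4]{Korsky}.  Reduction to a cyclic target is used in \cite[Section~5]{Korsky} for the hypercube, which we do not treat.  Sorting fractional parts is a classical way to compute volumes; see Stanley \cite{StanleyEulerian}.  For the related question of the typical shape of a Lipschitz function on an expander, see Peled, Samotij and Yehudayoff \cite{PSY} and Krueger, Li and Park \cite{KLP}.

\bigskip
\noindent
From now on $d\ge30$ is fixed, $G=G(n,p)$ with $p=d/n<1$, and $q=1-p$.  Limits, $o(1)$ terms and the phrase ``with high probability'' refer to $n\to\infty$.

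\section{Preliminaries}

\subsection{Roots and Components}

Adding a constant on one component preserves the Lipschitz condition.  Hence, for any interval $J$, Fubini's theorem gives
\begin{equation}\label{eq:roots}
  \Vol\{x\in\RR^n: x\text{ is Lipschitz and every root value lies in }J\}=|J|^k\Vol(P_G).
\end{equation}
Also $\Vol(P_G)\ge1$, because the non-root coordinates may be chosen freely in $[0,1]$.

\bigskip
\noindent
Let $\xi_i$ be the set of neighbors of $i$ in $\{1,\ldots,i-1\}$.  The sets $\xi_1,\ldots,\xi_n$ are independent and determine $G$.

\begin{lemma}\label{lem:components}
With high probability, $k\le 2n/d$.
\end{lemma}

\begin{proof}
The least vertex $i$ of a component has $\xi_i=\varnothing$.  The number of indices with $\xi_i=\varnothing$ is a sum of independent indicators, so its mean and variance are at most $\sum_{i\ge1}q^{i-1}=n/d$.  Apply Chebyshev's inequality.
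\end{proof}

\subsection{Binary Words}

An \emph{inversion} of $w\in\{0,1\}^m$ is a pair $i<j$ with $w_i=1$ and $w_j=0$.  Put
\[
  \Gamma_m:=\sum_{w\in\{0,1\}^m}q^{\inv(w)}.
\]
These sums are known as the Galois numbers; see \cite{Janson}.  For $x\in\RR^m$, let $B(x)$ count the pairs $\{i,j\}$ with $|x_i-x_j|>1$.  A fixed $x\in\RR^n$ is Lipschitz on $G$ with probability $q^{B(x)}$, which explains the following integral.

\begin{lemma}[Window identity]\label{lem:window}
Let $0<\delta\le1$, and let $M$ be binomial with parameters $m$ and $\delta$.  Then
\[
  \int_{[0,1+\delta]^m}q^{B(x)}\dd x=\EE[\Gamma_M].
\]
In particular, the integral over $[0,2]^m$ equals $\Gamma_m$.
\end{lemma}

\begin{proof}
Ignoring a null set, write $x_i=t_i+w_i$, where the $t_i\in[0,1)$ are distinct, the bit $w_i\in\{0,1\}$ is free if $t_i<\delta$, and $w_i=0$ otherwise.  Fix $t$, and let $M$ be the number of free bits.  We have $x_i-x_j>1$ exactly when $w_i=1$, $w_j=0$ and $t_i>t_j$.  In that case $t_j<t_i<\delta$, so both bits are free.  Thus, if the free bits are listed in decreasing order of $t_i$, then $B(x)$ is the number of inversions of the resulting word.  Summing over $w$ gives $\Gamma_M$.  Finally, $M$ has the stated law when $t$ is uniform in $[0,1)^m$.
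\end{proof}

\smallskip
\noindent
To estimate $\Gamma_m$, write $(q;q)_r=\prod_{j=1}^r(1-q^j)$ and
\begin{equation}\label{eq:L}
  L:=-\log(q;q)_\infty=\sum_{j,\ell\ge1}\frac{q^{j\ell}}{\ell}.
\end{equation}

\begin{lemma}[Size of the word sum]\label{lem:words}
We have $L/n\le\pi^2/(6d)$ and $L/n\to\pi^2/(6d)$.  Moreover, for all integers $r\ge0$ and $m\ge2r$,
\[
  e^{(1-2q^r)L}\le\Gamma_m\le(m+1)e^L.
\]
\end{lemma}

\begin{proof}
Summing over $j$ in \eqref{eq:L} gives
\[
  pL=\sum_{\ell\ge1}\frac1\ell\cdot\frac{q^\ell}{1+q+\cdots+q^{\ell-1}}.
\]
The $\ell$-th term is at most $\ell^{-2}$ and tends to $\ell^{-2}$ as $q\to1$.  The first two claims follow, the second by dominated convergence.

\bigskip
\noindent
Let $F(r,s)$ be the sum of $q^{\inv(w)}$ over words with $r$ ones and $s$ zeros.  The classical formula \cite[Section~1.7]{StanleyEC1} is
\[
  F(r,s)=\frac{(q;q)_{r+s}}{(q;q)_r(q;q)_s}.
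\]
Indeed, both sides equal $1$ when $rs=0$, and otherwise satisfy the last-letter recurrence $F(r,s)=F(r-1,s)+q^rF(r,s-1)$.  With $L_r=-\log(q;q)_r$, it reads
\[
  \log F(r,s)=L_r+L_s-L_{r+s}.
\]
Since $L_r$ increases to $L$, this is at most $L$, and summing the $m+1$ terms with $r+s=m$ gives the upper bound.  Next, $L-L_r$ is the part of \eqref{eq:L} with $j>r$, which is at most $q^rL$.  So for $m\ge2r$,
\[
  \log\Gamma_m\ge\log F(r,m-r)\ge2L_r-L\ge(1-2q^r)L.\qedhere
\]
\end{proof}

\subsection{An Inverse-Moment Estimate}

The next lemma is Kantorovich's inequality \cite{Kantorovich}, applied one variable at a time.

\begin{lemma}[Inverse moment]\label{lem:inverse}
Let $0<\delta<1$, and let $Y$ be a positive function of independent variables $\xi_1,\ldots,\xi_n$, each taking finitely many values.  Suppose that for each $i$ there is a function $A_i$ of the variables other than $\xi_i$ with $(1-\delta)A_i\le Y\le(1+\delta)A_i$.  Then
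\[
  \EE[Y]\,\EE[1/Y]\le(1-\delta^2)^{-n}.
\]
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial.  The ratio $u=Y/A_n$ satisfies $(u-1)^2\le\delta^2$, that is, $u+(1-\delta^2)/u\le2$.  Take the average $\EE_n$ over $\xi_n$ alone.  The AM--GM inequality then gives $(1-\delta^2)\EE_n[u]\,\EE_n[1/u]\le1$.  Since $A_n$ cancels,
\[
  \EE_n[1/Y]\le\frac1{(1-\delta^2)\,\EE_n[Y]}.
\]
The function $\EE_n[Y]$ of $n-1$ variables satisfies the hypothesis with $\EE_n[A_i]$ in place of $A_i$.  Take expectations and apply the inductive bound to it.
\end{proof}

\section{The Lower Bound}

Set $\delta=4(\log d)/d$, so that $13/d\le\delta\le1/2$.  Let $Z(G)$ be the volume of the set of Lipschitz vectors with all coordinates in $[0,1+\delta]$.

\begin{lemma}[Volume in a narrow window]\label{lem:narrow}
With high probability,
\[
  \frac1n\log Z(G)\ge\left(1-\frac2d\right)\frac{\pi^2}{6d}+\log(1-\delta^2)-o(1).
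\]
\end{lemma}

\begin{proof}
By Fubini's theorem and Lemma~\ref{lem:window}, $\EE[Z(G)]=\EE[\Gamma_M]$, where $M$ is binomial with parameters $n$ and $\delta$.  Take $r=\lfloor\delta n/4\rfloor$.  Then $\PP(M\ge2r)\to1$ and $q^r\to e^{-d\delta/4}=1/d$, so Lemma~\ref{lem:words} yields
\begin{equation}\label{eq:mean-lower}
  \frac1n\log\EE[Z(G)]\ge\left(1-\frac2d\right)\frac{\pi^2}{6d}-o(1).
\end{equation}
A value in $[\delta,1]$ is within distance one of the entire window.  Integrating over $x_i$ first therefore gives
\[
  (1-\delta)Z(G-i)\le Z(G)\le(1+\delta)Z(G-i).
\]
As $Z(G-i)$ does not depend on $\xi_i$, Lemma~\ref{lem:inverse} applies.  By Markov's inequality for $1/Z(G)$, with probability at least $1-1/n$,
\[
  Z(G)\ge\frac1{n\,\EE[1/Z(G)]}\ge\frac{(1-\delta^2)^n}{n}\,\EE[Z(G)].
\]
Now use \eqref{eq:mean-lower}.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
With high probability,
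\[
  \log c(G)\ge\frac{\pi^2}{6d}-\frac{32\log^2d}{d^2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:roots}, $Z(G)\le(1+\delta)^k\Vol(P_G)$.  Since $\Vol(P_G)\ge1$, Lemmas~\ref{lem:components} and~\ref{lem:narrow} show that with high probability
\[
  \log c(G)\ge\frac1n\log\Vol(P_G)
  \ge\frac{\pi^2}{6d}-\frac{\pi^2}{3d^2}+\log(1-\delta^2)-\frac{2\delta}{d}-o(1).
\]
Because $1/d\le\delta/13$ and $-\log(1-\delta^2)\le4\delta^2/3$, the losses total less than $2\delta^2$ for large $n$.
\end{proof}

\section{The Upper Bound}

\subsection{Wrapping Around a Circle}

Let $\TT=\RR/4\ZZ$, with Lebesgue measure of total mass $4$.  For $y\in\TT^n$, call a pair $\{i,j\}$ \emph{bad} if the circular distance between $y_i$ and $y_j$ exceeds one, and let $B_\TT(y)$ be the number of bad pairs.

\begin{lemma}[Wrapping]\label{lem:wrap}
We have
\[
  \EE[\Vol(P_G)]\le\frac14\int_{\TT^n}q^{B_\TT(y)}\dd y.
\]
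\end{lemma}

\begin{proof}
By \eqref{eq:roots}, the Lipschitz vectors with root values in $[0,4)$ have volume $4^k\Vol(P_G)\ge4\Vol(P_G)$.  Reduction modulo $4$ is injective on this set: the residues determine the root values, and once $x_i$ is known, the value at a neighbor of $i$ is the only representative of its residue in $[x_i-1,x_i+1]$.  The reduction is piecewise a translation, so the image has the same volume.  If $y$ lies in the image, then none of its bad pairs is an edge of $G$, and for fixed $y$ this has probability $q^{B_\TT(y)}$.
\end{proof}

\subsection{The Centered Volume Bound}

Call $a\in[n]$ a \emph{center} of $y\in\TT^n$ if each of the arcs $[y_a-1,y_a]$ and $[y_a,y_a+1]$ contains $y_i$ for at least $n/8$ indices $i$, counting $i=a$.  Every $y$ has a center.  Indeed, one of the four arcs $[j,j+1)$ contains $m\ge n/4$ of the coordinates, and we may take the $\lceil m/2\rceil$-th of them in order along that arc.

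\begin{lemma}[Expected volume]\label{lem:expected}
We have
\[
  \EE[\Vol(P_G)]\le n^2e^L\bigl(1+2e^{-d/8}\bigr)^n.
\]
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:wrap}, sum over the $n$ possible centers, relabel the center as $n$, and rotate it to $0$.  The rotation cancels the factor $1/4$, leaving
\begin{equation}\label{eq:centered}
  \EE[\Vol(P_G)]\le n\int_\Omega q^{B_\TT(y)}\dd y_1\cdots\mathrm{d}y_{n-1},
\end{equation}
where $\Omega$ consists of the $y$ with $y_n=0$ for which $n$ is a center.  Ignoring a null set, represent each coordinate by a number in $(-2,2)$, and put
\[
  D=\{i<n:|y_i|>1\},\qquad S=[n-1]\setminus D.
\]

\smallskip
\noindent
A point of $(1,2)$ is at circular distance more than one from all of $[-1,0]$, since the differences lie in $(1,3)$.  The same holds for a point of $(-2,-1)$ and all of $[0,1]$.  As $n$ is a center, each $j\in D$ thus forms a bad pair with at least $n/8$ indices outside $D$.  On $[-1,1]$, circular distance agrees with ordinary distance.  Writing $y_S=(y_i)_{i\in S}$, we conclude that
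\[
  B_\TT(y)\ge B(y_S)+|D|\,n/8\qquad(y\in\Omega).
\]
Each coordinate in $D$ ranges over a set of measure $2$, and $q^{n/8}\le e^{-d/8}$.  By Lemmas~\ref{lem:window} and~\ref{lem:words}, the part of the integral in \eqref{eq:centered} with a given $D$ is therefore at most
\[
  \bigl(2e^{-d/8}\bigr)^{|D|}\int_{[-1,1]^S}q^{B(x)}\dd x
  =\bigl(2e^{-d/8}\bigr)^{|D|}\,\Gamma_{|S|}
  \le\bigl(2e^{-d/8}\bigr)^{|D|}\,ne^L.
\]
Summing over $D\subseteq[n-1]$ by the binomial theorem finishes the proof.
\end{proof}

\subsection{Completing the Proof}

\begin{theorem}[Upper bound]\label{thm:upper}
With high probability,
\[
  \log c(G)\le\left(1-\frac2d\right)^{-1}\left(\frac{\pi^2}{6d}+3e^{-d/8}\right).
\]
\end{theorem}

\begin{proof}
By Markov's inequality, $\Vol(P_G)\le n\,\EE[\Vol(P_G)]$ with probability at least $1-1/n$.  On this event, Lemmas~\ref{lem:expected} and~\ref{lem:words} give
\[
  \frac1n\log\Vol(P_G)\le\frac{\pi^2}{6d}+2e^{-d/8}+\frac{3\log n}{n}.
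\]
By Lemma~\ref{lem:components}, $n-k\ge(1-2/d)n$ with high probability, and the claim follows from \eqref{eq:def-c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound in Theorem~\ref{thm:upper} is $\pi^2/(6d)+O(d^{-2})$, with an absolute implied constant.  Together with Theorem~\ref{thm:lower}, this gives the two-sided estimate.  The last assertion follows as soon as $C\log^2d\le\eps d$.
\end{proof}

\end{document}
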